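# The Ichino–Prasanna period formula for all weights, levels and conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ichino and Prasanna computed the square of the $\mathrm{GU}(1,1)$-period of a theta lift from $\mathrm{GSO}(2)$ to $\mathrm{GSp}_4$ over $\mathbb Q$, for an unramified Hecke character of weight two and a newform of square-free level. We prove an exact formula over every totally real field, for all weights, levels and conductors. It includes the $p$-depleted period at any prime, with arbitrary ramification of the fields and characters.

## 1. Introduction

Let $K$ and $E$ be CM extensions of a totally real field $F$, with anticyclotomic Hecke characters $\chi$ and $\mu$. Let $\pi$ be a cuspidal representation of $\mathrm{PGL}_2$. The theta lift $\theta(\chi)$ to $\mathrm{GSp}_4$ can be restricted to $\mathrm{GU}(1,1)=(\mathrm{GL}_2\times E^\times)/F^\times$ and integrated against $\pi\boxtimes\mu$.

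**Previous results.** Non-vanishing of such periods and of the related theta lifts was studied by Gurevich–Szpruch [GS] and Harris [Ha]. The best explicit result I know is due to Ichino and Prasanna [IP, Theorems 1.2, 11.1, 11.2]. They express the square of the period as an explicit multiple of $L(\frac12,\pi_K\times\chi)L(\frac12,\pi_E\times\mu)$, and show that $p$-depletion inserts the modified Euler factors at $p$. They assume that:

- $F=\mathbb Q$, $\chi_\infty(z)=\bar z/z$ and $\mu_\infty=1$;
- $\chi$ and $\mu$ are unramified at every prime;
- the level of $\pi$ is odd, square-free and prime to the discriminant of $K$;
- $p$ is odd, split in $K$, unramified in $E$ and prime to the level;
- further splitting conditions hold; for example, $2$ splits in $K$ and $E$.

**What is new.** Theorem 1 removes all these assumptions. Its only hypothesis is a local condition without which the period vanishes identically.

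1. The field $F$, the three infinity types, the level of $\pi$ and the conductors of $\chi,\mu$ are arbitrary. Section 5 gives the differential operators needed for general weights.
2. Depletion is allowed at any finite set of primes where the quaternion algebra generated by $K,E$ splits and $\pi$ is not supercuspidal. There $K$ and $E$ may be split, inert or ramified, and $\pi,\chi,\mu$ may all be ramified. The modified Euler factors appear as Tate $\gamma$-factors.
3. In the setting of [IP], the constant we obtain is twice the one printed there. Section 6 discusses this and checks our normalization independently.

As in [IP], $\pi$ has trivial central character. We do not treat the Abel–Jacobi formula announced for the sequel to [IP].

**Method.** In place of the Rallis inner product formula, we use the Shimizu lift to factor the period into two toric periods. This use of the Shimizu lift goes back to Waldspurger [W] and Harris [Ha]. At a depleted place, the main point is that the answer depends only on the restriction of the Schwartz function to the null cone of the quaternion algebra. That toric integrals of ordinary vectors produce $\gamma$-factors is known from Disegni's work [Di]; we prove the version we need.

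## 2. The theorem

### Notation

Let $F$ have degree $d$, discriminant $D$, adele ring $\mathbb A$ and standard additive character $\psi$. Let
$$K=F(\mathbf j),\quad E=F(\mathbf i),\quad B=K\oplus K\mathbf i,\quad \mathbf k=\mathbf{ij}=-\mathbf{ji},$$
where $J=\mathbf j^2$ and $u=\mathbf i^2$ are totally negative. Write $*$ and $\nu$ for the main involution and reduced norm of $B$. The map $x^\dagger=\mathbf kx\mathbf k^{-1}$ induces the nontrivial automorphism of both $K$ and $E$. For $x=x_1+x_2\mathbf i$ put
$$Q(x)=\big(\tfrac12\operatorname{tr}_{K/F}(\bar x_ix_j)\big)_{i,j},\qquad \Delta(x)=-u\det Q(x).$$

The characters $\chi,\mu$ are trivial on $\mathbb A^\times$. The letter $M$ denotes either $K$ or $E$, and we put $\chi_K=\chi$, $\chi_E=\mu^{-1}$ and $T_M=M^\times/F^\times$. Let $\eta_M$ be the quadratic character of $M/F$, and $D_M$ the absolute value of the discriminant of $M$. We write $L$ for finite $L$-functions and $\Lambda$ for those completed by their $\Gamma$-factors. Replacing $\mu$ by its Galois conjugate $\mu^{-1}$ changes none of the $L$- or $\gamma$-factors below.

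At a finite place $v$ we use the usual symbols $\mathfrak o,\mathfrak o_M,\varpi,q$. Let $e_M$ and $d_M$ be the ramification index and discriminant of $M_v/F_v$. Fix a generator $\delta_v$ of the different of $F_v$, and put $\delta_v=1$ at real places. **All local constructions use the character $\psi_v(\delta_v^{-1}\,\cdot)$**, which is unramified at finite places.

The measures are as follows.

- At finite places, $\mathfrak o^\times$ and $\mathfrak o_M^\times$ have volume $1$. On $B_v^\times$ we use $db=\zeta_v(1)\zeta_v(2)|\nu(x)|^{-2}dx$, with $dx$ self-dual. The units of a maximal order then have volume $1$ if $B_v$ is split, and $(q-1)^{-1}$ otherwise.
- At real places we use $da/|a|$ on $\mathbb R^\times$ and $2\,d^{\rm Leb}h/\nu(h)$ on $M_v^\times$, so that $T_M(F_v)$ has volume $2\pi$. On $B_v^\times$ we use $d\nu/\nu$ times the probability measure on the norm one group $B_v^1$.
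- Adelic groups carry the product measures, except that $[\mathrm{PGL}_2]$ has volume $1$. Here $[G]=G(F)\backslash G(\mathbb A)$.

### The period

Let $\Omega$ be the Weil representation of $\mathrm{GSp}_4\times K^\times$ on Schwartz functions on $K^2\times F^\times=B\times F^\times$. Let $\iota:\mathrm{GU}(1,1)\to\mathrm{GSp}_4$ be the embedding of [IP, §5]. For $f\in\pi$ put
$$\theta_\varphi(\chi)(g)=\int_{K^\times\backslash\mathbb A_K^\times}\sum_{x\in B,\ t\in F^\times}\Omega(g,h)\varphi(x,t)\,\chi(h)\,dh,$$
$$\mathcal P(\varphi,f)=\int_{[\mathrm{PGL}_2]}\int_{[T_E]}\theta_\varphi(\chi)(\iota[g,z])\,\mu(z)\eta_K(\nu z)\,f(g)\,dz\,dg.$$

By [IP, §5.2 and Lemma 5.4],
$$\eta_K(\nu z)\,\Omega(\iota[g,z],h)=r(g)\rho(h,z^{-1}).\tag{1}$$
Here $\rho(b_1,b_2)\varphi(x,t)=\varphi(b_1^{-1}xb_2,\nu(b_1b_2^{-1})t)$, and $r$ is the Weil representation of $\mathrm{GL}_2$:
$$r\begin{pmatrix}1&y\\0&1\end{pmatrix}\varphi=\psi(yt\nu(x))\varphi,\qquad r\begin{pmatrix}a&0\\0&1\end{pmatrix}\varphi(x,t)=|a|\varphi(ax,a^{-1}t).$$
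When $B_v$ is split, $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ acts by the Fourier transform in $x$ with kernel $\psi(-t\operatorname{tr}(x^*y))$.

**Hypothesis (H).** The representation $\pi$ has a Jacquet–Langlands transfer $\sigma$ to $B^\times$, and $\operatorname{Hom}_{M_v^\times}(\sigma_v\otimes\chi_{M,v},\mathbb C)\ne0$ for all $v$ and both $M$.

These spaces have dimension at most one. Fix a nonzero invariant bilinear form $\mathcal B_v$ on $\sigma_v$; it is symmetric. Put
$$\beta_M(\phi)=\int_{T_M(F_v)}\mathcal B_v(t\phi,\mathbf k\phi)\chi_M(t)\,dt.$$

### Local data

Assume (H). At each place we specify a Schwartz function $\varphi_v$, a vector $W_v$ in the Kirillov model of $\pi_v$, and a constant $c_v$.

**Type (∞): real places.** Identify $E_v=\mathbb C$ by $\mathbf i=\sqrt{-1}|u|^{1/2}$. Identify $K_v=\mathbb C$ so that
$$\chi_v(h)=(\bar h/h)^l,\qquad\mu_v(z)=(\bar z/z)^m,\qquad l\ge0.$$
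If $\pi_v$ has weight $k$, then (H) says that $n=k/2-1-\max(l,|m|)$ is non-negative.

Put $y_{1,2}=(x_1\pm\sqrt{-1}|u|^{1/2}x_2)/\sqrt2$. Write $\bar y^{[e]}=\bar y^e$ for $e\ge0$ and $\bar y^{[e]}=y^{-e}$ for $e<0$. The polynomial
$$P=\bar y_1^{[l+m]}\,\bar y_2^{[l-m]}\,(|y_1|^2-|y_2|^2)^n$$
has degree $k-2$. Let $\tilde P$ be $P$ plus any polynomial of lower degree. Fix $\Upsilon\in C_c^\infty(\mathbb R_{>0})$ with $\int\Upsilon(t)\,dt/t=1/2\pi$. Set
$$\varphi_v=\Upsilon(t)\tilde P(\sqrt t\,x)e^{-2\pi t\nu(x)},\qquad W_v(a)=|a|^{k/2}e^{-2\pi|a|}1_{a<0},\qquad c_v=4^{\,n-k-1}.$$

**Type (L): lattice places.** Let $\varpi^N$ be the conductor of $\pi_v$. We allow three cases:

- (L1) $N=0$;
- (L2) $N\ge1$, both $K_v,E_v$ are split, and $\chi_v,\mu_v$ are unramified;
- (L3) $N=1$ and $B_v$ is a division algebra.

Let $R$ be an Eichler order of level $\varpi^N$ in case (L2), and a maximal order otherwise. Let $j_M\ge0$ be minimal such that $\chi_M$ is trivial on $(\mathfrak o+\varpi^{j_M}\mathfrak o_M)^\times$. Choose $g_M\in B_v^\times$ with
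$$M_v\cap g_MRg_M^{-1}=\mathfrak o+\varpi^{j_M}\mathfrak o_M.$$
Set $\varphi_v=\rho(g_K,g_E)1_{R\times\mathfrak o^\times}$, and let $W_v$ be the new vector with $W_v(1)=1$.

The lattice $\mathcal L=g_KRg_E^{-1}$ satisfies $\mathcal L^\dagger=h_v\mathcal Lz_v$ for some $h_v\in K_v^\times$, $z_v\in E_v^\times$. Set
$$c_v=\chi_v(h_v)\mu_v(z_v)\cdot\begin{cases}\prod_{M:\,j_M>0}L_v(1,\eta_M)^2q^{-j_M}&\text{(L1)},\\ q^{-2N}(1+q^{-1})^{-2}&\text{(L2)},\\ e_Ke_E(q+1)^{-2}&\text{(L3)}.\end{cases}$$

**Type (C): $v$ is finite, and $B_v$ is a division algebra or $\pi_v$ is supercuspidal.** If $M_v$ is a field, let $\phi_M\in\sigma_v$ span the $\chi_M^{-1}$-eigenline. If $M_v$ is split, conjugate it to the diagonal algebra and take the Kirillov function $\chi_M^{-1}(a,1)1_{\mathfrak o^\times}(a)$. Scale $\phi_M$ so that $\beta_M(\phi_M)=e_M$. For a field this means $\mathcal B_v(\phi_M,\mathbf k\phi_M)=1$.

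With $\deg\sigma_v$ the formal degree, set
$$\varphi_v=\deg\sigma_v\cdot\mathcal B_v(\phi_K,x\phi_E)\,1_{\{0,1\}}(\operatorname{ord}\nu x)\,1_{\mathfrak o^\times}(t\nu x),\qquad W_v=1_{\mathfrak o^\times},$$
$$c_v=\prod_M\frac{e_ML_v(1,\eta_M)}{\zeta_v(1)L_v(\frac12,\pi_M\times\chi_M)}.$$

**Type (P): depleted places.** Here $B_v$ is split and $\pi_v$ is not supercuspidal. Either $\pi_v=\pi(\lambda,\lambda^{-1})$, with either choice of $\lambda$, or $\pi_v=\mathrm{St}\otimes\epsilon$ and we put $\lambda=\epsilon|\cdot|^{1/2}$. The Kirillov model contains the $U_v$-eigenvector $W_\lambda(a)=\lambda(a)|a|^{1/2}1_{\mathfrak o}(a)$.

Choose $x_0\in B_v$ with $\nu(x_0)=0$ and $\Delta_0=\Delta(x_0)\ne0$. Let $\Phi$ be **any** Schwartz function on $B_v$ whose restriction to the cone $\nu=0$ is supported on $\mathfrak o_K^\times x_0\mathfrak o_E^\times$ and is given there by
$$\Phi(hx_0z)=\chi_v(h)\mu_v(z)\lambda(\nu(hz)).\tag{2}$$
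Let $s$ be any integer with $\varpi^s\nu(\operatorname{supp}\hat\Phi)\subset\mathfrak o$. Set
$$\varphi_v=\Phi(x)\lambda(t)1_{\mathfrak o^\times}(t),\qquad W_v=\pi_v\begin{pmatrix}0&-1\\\varpi^s&0\end{pmatrix}W_\lambda.$$
Write $x_0^\dagger=h_vx_0z_v$ with $h_v\in K_v^\times$, $z_v\in E_v^\times$. Define the modified Euler factors
$$\mathcal E_M=\frac1{\gamma(\frac12,\chi_M\cdot\lambda\circ\nu,\psi\circ\operatorname{tr})\,L_v(\frac12,\pi_M\times\chi_M)},$$
where $\gamma$ is Tate's factor for the algebra $M_v$. Set
$$c_v=\chi_v(h_v\mathbf j)\mu_v(z_v\mathbf i)\,\frac{\lambda(\varpi^{2s}/\Delta_0)\,|\varpi^{2s}\Delta_0d_Kd_E|^{1/2}}{(1+q^{-1})^2}\,\mathcal E_K\mathcal E_E.$$

The existence assertions in these definitions are checked in §4. Every finite place admits type (C) or type (P). Choose an applicable type at each place, using (L1) with $R=\mathfrak o_K+\mathfrak o_K\mathbf i$ and $g_K=g_E=1$ almost everywhere. Then $c_v=1$ for almost all $v$.

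Put $\varphi(x,t)=\prod_v\varphi_v(x,\delta_vt)$. Let $f\in\pi$ be the form whose $\psi$-Whittaker function at $\operatorname{diag}(a,1)$ is $\prod_vW_v(\delta_va)$.

**Theorem 1.** *If (H) fails, then $\mathcal P$ vanishes identically. If (H) holds, then for the data above*
$$\boxed{\ \mathcal P(\varphi,f)^2=\frac{\sqrt{D_KD_E}}{4\,\zeta_F(-1)^2}\;\prod_vc_v\;\cdot\Lambda(\tfrac12,\pi_K\times\chi)\,\Lambda(\tfrac12,\pi_E\times\mu).\ }$$

The constants $c_v$ are nonzero, except when a factor $\mathcal E_M$ has an exceptional zero at a Steinberg place of type (P).

## 3. Reduction to local identities

Put $\Theta(g;b_1,b_2)=\sum_{x,t}r(g)\rho(b_1,b_2)\varphi(x,t)$ and
$$\mathcal K(b_1,b_2)=\int_{[\mathrm{PGL}_2]}\int_{F^\times\backslash\mathbb A^\times}\Theta(g;cb_1,b_2)f(g)\,d^\times c\,dg.$$
The inner integrand has compact support in $c$, the form $f$ is rapidly decreasing, and $[B^\times/F^\times]$ is compact. We may therefore interchange integrals, and (1) gives
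$$\mathcal P(\varphi,f)=(P_K\otimes P_E)(\mathcal K),\qquad P_M(\phi)=\int_{[T_M]}\phi(t)\chi_M(t)\,dt.\tag{3}$$

The Tamagawa measure on $B_{\mathbb A}^\times/\mathbb A^\times$ is $\kappa$ times our measure, where
$$\kappa=(4\pi^2)^dD^{-3/2}\zeta_F(2)^{-1}=2^d/|\zeta_F(-1)|.$$
Indeed, at a real place $dx/\nu(x)^2=4\pi^2db$, and the different contributes $D^{-2}/D^{-1/2}$. Let $\mathcal B=\prod\mathcal B_v$ be the bilinear Petersson pairing on $\sigma$ for the Tamagawa measure.

The pairing $\langle W,W'\rangle=\int W(a)W'(-a)\,d^\times a$ on the Kirillov model is $\mathrm{GL}_2(F_v)$-invariant. At finite places put
$$\langle\ ,\ \rangle^\natural=\frac{\zeta_v(2)}{\zeta_v(1)L_v(1,\mathrm{Ad})}\langle\ ,\ \rangle,\qquad\beta_M^\natural=\frac{L_v(1,\eta_M)L_v(1,\mathrm{Ad})}{\zeta_v(2)L_v(\frac12,\pi_M\times\chi_M)}\beta_M,$$
where $\mathrm{Ad}$ refers to $\pi$. At real places $\natural$ has no effect. We use three published results, stated in our measures.

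**(F1) The Shimizu lift** ([Sh]; [W, §II]). We have $\mathcal K\in\sigma\otimes\sigma$, and $\mathcal K=0$ if $\pi$ has no transfer. For $\phi\in\sigma$ and fixed $b_1$, the function
$$\theta'(g)=\int_{B^\times\backslash B^\times_{\mathbb A}}\Theta(g;b_1,b)\phi(b)\,db$$
belongs to $\pi$.

**(F2) The Petersson pairing** ([W, Proposition 6]; [CST, Proposition 2.1]). If $f_1,f_2\in\pi$ have Whittaker functions $\prod W_{1,v}$ and $\prod W_{2,v}$, then
$$\int_{[\mathrm{PGL}_2]}f_1f_2=D^{-1/2}\frac{L(1,\mathrm{Ad})}{\zeta_F(2)}\prod_v\langle W_{1,v},W_{2,v}\rangle^\natural.$$

**(F3) Waldspurger's formula** ([W, Proposition 7]). For $\phi=\otimes\phi_v\in\sigma$,
$$P_M(\phi)^2=\Big(\frac{D_M}D\Big)^{1/2}\frac{\zeta_F(2)L(\frac12,\pi_M\times\chi_M)}{2L(1,\mathrm{Ad})}\prod_v\beta_M^\natural(\phi_v).$$
This is the usual bilinear formula applied to $(\phi,\mathbf k\phi)$. The $\chi_M^{-1}$-period of $\mathbf k\phi$ equals $P_M(\phi)$, because $\mathbf k$ is rational and conjugation by it inverts $T_M$.

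The first assertion of Theorem 1 follows from (3) and (F1). Now assume (H). Identify $\phi\otimes\phi'$ with the operator $\mathcal B(\cdot,\phi')\phi$, both globally and locally. Define
$$S_{\varphi_v}(a)=|a|\int_{B_v^\times}\varphi_v(b,a/\nu b)\,\sigma_v(b)\,db,\qquad A_v=\langle S_{\varphi_v},W_v\rangle^\natural.$$

**Proposition 2.** *Each matrix coefficient of the map $\varphi_v\mapsto S_{\varphi_v}$ intertwines $r$ with the Kirillov model of $\pi_v$. Moreover,*
$$\mathcal K=\kappa D^{1/2}\frac{L(1,\mathrm{Ad})}{\zeta_F(2)}\bigotimes_vA_v.$$

*Proof.* The Whittaker coefficient of $\Theta$ consists of the terms with $t\nu(x)=1$. These form one free $B^\times$-orbit. Unfolding shows that $\theta'$ has Whittaker function
$$g\longmapsto\int_{B_{\mathbb A}^\times}r(g)\varphi(b,\nu(b)^{-1})\,\phi(b_1b)\,db.$$
This operator on $\phi$ is a product of local operators, so (F1) gives the first assertion.

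At $g=\operatorname{diag}(a,1)$, the substitution $b\mapsto a^{-1}b$ turns the local operator into $|\delta_v|^{-1}S_{\varphi_v}(\delta_va)$. The operator $\mathcal K$ sends $\phi$ to the function $b_1\mapsto\kappa\int\theta'f$. Now apply (F2) and $\prod|\delta_v|^{-1}=D$. ∎

We will show that each $A_v$ has the form $\alpha\,\phi_K\otimes\phi_E$ with $\alpha$ a scalar. Put
$$I_v=\alpha^2\beta_K^\natural(\phi_K)\beta_E^\natural(\phi_E).$$
This number depends only on the operator $A_v$, and is unchanged when $\mathcal B_v$ is rescaled. Equation (3), Proposition 2 and (F3) give
$$\mathcal P(\varphi,f)^2=\frac{4^d\sqrt{D_KD_E}}{4\zeta_F(-1)^2}\,L(\tfrac12,\pi_K\times\chi)L(\tfrac12,\pi_E\times\mu)\prod_vI_v.$$
It remains to prove
$$I_v=c_v\quad(v\text{ finite}),\qquad 4I_v=c_v\prod_ML_v(\tfrac12,\pi_M\times\chi_M)\quad(v\text{ real}).\tag{4}$$

## 4. The local calculations

We fix $v$ and mostly drop it from the notation.

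### 4.1. Real places

The definitions give
$$S_\varphi(a)=\frac{ae^{-2\pi a}}{2\pi}\int_{B^1}\tilde P(\sqrt a\,b)\sigma(b)\,db\qquad(a>0).$$
On $B^1=\mathrm{SU}(2)$, the polynomials of degree at most $j$ span the matrix coefficients of the irreducible representations of dimension at most $j+1$. Since $\dim\sigma=k-1$, the lower terms of $\tilde P$ contribute nothing.

Let $H$ be the orthogonal projection of $P|_{B^1}$ to the matrix coefficients of $\sigma$. The map $x\mapsto hxz$ sends $(y_1,y_2)$ to $(hzy_1,h\bar zy_2)$. Hence $H(hbz)=\chi(h)\mu(z)H(b)$ for $h,z$ of norm one. So $H(b)=\mathcal B(\phi_K,b\phi_E)$, where $\phi_M$ is a $\chi_M^{-1}$-eigenvector. Schur orthogonality and $\int_0^\infty a^ke^{-4\pi a}d^\times a=(4\pi)^{-k}(k-1)!$ give
$$A=\frac{(k-2)!}{2\pi(4\pi)^k}\,\phi_K\otimes\phi_E.$$

The function $\xi=|y_1|^2-|y_2|^2$ on $B^1$ is uniformly distributed in $[-1,1]$. Every polynomial on $B^1$ with the same equivariance as $P$ is $\bar y_1^{[l+m]}\bar y_2^{[l-m]}$ times a polynomial in $\xi$. It follows that
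$$H=\bar y_1^{[l+m]}\bar y_2^{[l-m]}p_n(\xi),$$
where $p_n$ is the monic Jacobi polynomial for the weight $(1+\xi)^{e_1}(1-\xi)^{e_2}$, with $e_1=|l+m|$ and $e_2=|l-m|$. The classical formula for its norm yields
$$\|H\|^2=\frac{4^nG}{(k-2)!\,(k-1)!},$$
$$G=n!\,(n+e_1)!\,(n+e_2)!\,(n+e_1+e_2)!=\prod_\pm\Gamma(\tfrac k2\pm l)\Gamma(\tfrac k2\pm m).$$

The involution $\dagger$ conjugates $y_1$ and $y_2$, so $H(b^\dagger)=\overline{H(b)}$. Schur orthogonality again gives
$$\mathcal B(\phi_K,\mathbf k\phi_K)\,\mathcal B(\phi_E,\mathbf k\phi_E)=(k-1)\|H\|^2.$$
Both tori have volume $2\pi$, so $I_v=4^n(4\pi)^{-2k}G$. Finally, with $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$,
$$\prod_ML_v(\tfrac12,\pi_M\times\chi_M)=\prod_\pm\Gamma_{\mathbb C}(\tfrac k2\pm l)\Gamma_{\mathbb C}(\tfrac k2\pm m)=16(2\pi)^{-2k}G.$$
This proves (4) at real places.

### 4.2. Lattice places

We first check that $h_v,z_v$ exist.

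- In (L1), lattices in $M$ with a given multiplier ring are principal over that ring. Hence $\mathbf kg_M\in M^\times g_MR^\times$.
- In (L2), the order $g_MRg_M^{-1}$ corresponds to a segment in the apartment of $M$ in the Bruhat–Tits tree, and $\mathbf k$ reflects this apartment. Hence $\mathbf kg_M\in M^\times g_Mw_NR^\times$, where $w_N$ is the Atkin–Lehner element. The two copies of $w_N$ cancel in $\mathcal L^\dagger$.
- In (L3), $\mathcal L^\dagger=\mathcal L$.

The dual lattice of $R$ has norms in $\varpi^{-N}\mathfrak o$. So $1_{R\times\mathfrak o^\times}$ is fixed under $r$ by the lower unipotent matrices with entry in $\varpi^N\mathfrak o$. It is also fixed by the upper triangular matrices in $\mathrm{GL}_2(\mathfrak o)$. By Proposition 2 and uniqueness of the new vector, its function $S$ satisfies $S(a)=W(a)S(1)$.

Let $\phi_0$ span the line $\sigma^{R^\times}$, with $\mathcal B(\phi_0,\phi_0)=1$. Then $S(1)=\operatorname{vol}(R^\times)\,\phi_0\otimes\phi_0$. Since $S_{\rho(b_1,b_2)\varphi}=\sigma(b_1)S_\varphi\sigma(b_2)^{-1}$, we obtain
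$$A=\alpha\,\phi_K\otimes\phi_E,\qquad\phi_M=g_M\phi_0,\qquad\alpha=\operatorname{vol}(R^\times)\langle W,W\rangle^\natural.$$

The lattice $\mathcal L$ determines $\varphi$, so $\rho(\mathbf k,\mathbf k)\varphi=\rho(h_v,z_v^{-1})\varphi$. Thus $\mathbf k\phi_K\otimes\mathbf k\phi_E=h_v\phi_K\otimes z_v^{-1}\phi_E$, and
$$I_v=\chi(h_v)\mu(z_v)\,\alpha^2Z_K^\natural Z_E^\natural,\qquad Z_M=\int_{T_M}\mathcal B(t\phi_M,\phi_M)\chi_M(t)\,dt.$$
Here $Z_M^\natural$ has the same normalizing factor as $\beta_M^\natural$.

*Case (L1).* We have $\alpha=1$. If $j_M=0$, then $Z_M^\natural=1$ by the standard spherical calculation ([CST, §3]; [IP, Lemma 15.2]).

Suppose $j=j_M>0$. Let $T_i\subset T_M$ be the image of $(\mathfrak o+\varpi^i\mathfrak o_M)^\times$. Let $x$ be the vertex of $g_MRg_M^{-1}$, and let $x'$ be its neighbour towards the vertices whose orders contain $\mathfrak o_M$. Their stabilizers are $T_j$ and $T_{j-1}$. The matrix coefficient in $Z_M$ is $\Psi(\operatorname{dist}(x,tx))$, where $\Psi$ is the spherical function.

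For $t\notin T_{j-1}$ we have $\operatorname{dist}(x,tx)=\operatorname{dist}(x',tx')+2$, which is constant on cosets of $T_{j-1}$. These cosets contribute zero, because $\chi_M$ is nontrivial on $T_{j-1}$. On $T_{j-1}\smallsetminus T_j$ the distance is $2$. Macdonald's formula therefore gives
$$Z_M=\operatorname{vol}(T_j)(1-\Psi(2))=L(1,\eta_M)q^{-j}\,\frac{\zeta(2)}{L(1,\mathrm{Ad})}.$$
Since $L(\frac12,\pi_M\times\chi_M)=1$, we get $Z_M^\natural=L(1,\eta_M)^2q^{-j}$.

*Case (L2).* Conjugate $M$ to the diagonal algebra and $g_MRg_M^{-1}$ to the standard Eichler order. In the Kirillov model, $Z_M$ is a product of two zeta integrals of the new vector, divided by $\langle W,W\rangle$. Thus $Z_M=L(\frac12,\pi_M\times\chi_M)/\langle W,W\rangle$, and
$$\alpha Z_M^\natural=\operatorname{vol}(R^\times)=q^{-N}(1+q^{-1})^{-1}.$$

*Case (L3).* Here $\sigma=\epsilon\circ\nu$ with $\epsilon$ unramified and $\epsilon^2=1$. Hypothesis (H) forces $\chi_M=\epsilon\circ\nu$. Hence
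$$Z_M=e_M,\qquad\langle W,W\rangle=L(1,\mathrm{Ad})=\zeta(2),\qquad L(\tfrac12,\pi_M\times\chi_M)=\zeta(1)L(1,\eta_M).$$
With $\operatorname{vol}(R^\times)=(q-1)^{-1}$, this gives $\alpha Z_M^\natural=e_M/(q+1)$.

In all three cases $I_v=c_v$.

### 4.3. Places of type (C)

We first check that $\beta_M(\phi_M)\neq0$, so that the scaling is possible. If $M$ is a field, $\mathbf k\phi_M$ spans the $\chi_M$-eigenline, which is dual to the line of $\phi_M$.

If $M$ is split, put $\ell_\pm(\phi)=\int\phi(a)\chi_M(a,1)^{\pm1}d^\times a$ in the Kirillov model. Then $\beta_M(\phi)$ is a fixed nonzero multiple of $\ell_+(\phi)\ell_-(\mathbf k\phi)$. By multiplicity one, $\ell_-\circ\mathbf k$ is a nonzero multiple of $\ell_+$. Also $\ell_+(\phi_M)\ne0$, which proves the claim.

The matrix coefficients of $\sigma$ have compact support modulo the centre, so $\varphi$ is a Schwartz function. The set where $\operatorname{ord}\nu\in\{0,1\}$ is a fundamental domain for $\varpi^{\mathbb Z}$ in $B^\times$. Schur orthogonality gives $S_\varphi(a)=1_{\mathfrak o^\times}(a)\,\phi_K\otimes\phi_E$. Hence $\alpha=\zeta(2)/(\zeta(1)L(1,\mathrm{Ad}))$, and $I_v=c_v$.

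### 4.4. Depleted places

**Step 1: the null cone.** Write $B=\operatorname{End}(V)$, where $V$ is a plane with symplectic form $[\ ,\ ]$. For $e,e'\in V$, let $e\otimes e'\in B$ be the map $y\mapsto[e',y]e$. Then
$$b_1(e\otimes e')b_2^*=b_1e\otimes b_2e',\qquad\operatorname{tr}(x^*(e\otimes e'))=[e',x^*e].\tag{5}$$
Write $x_0=v_K\otimes v_E$. In coordinates, $\operatorname{tr}(x^*\mathbf jx\mathbf i^*)=-2u\operatorname{tr}_{K/F}(\mathbf j\bar x_1x_2)$, whose square is $16uJ\Delta(x)$. By (5),
$$\big([v_K,\mathbf jv_K]\,[v_E,\mathbf iv_E]\big)^2=16uJ\Delta_0.\tag{6}$$
So $\Delta_0\ne0$ means exactly that $V=Mv_M$ for both $M$.

Consequently $K^\times\times E^\times$ acts transitively on the open subset $\Delta\ne0$ of the cone, with stabilizer $\{(c,c^{-1}):c\in F^\times\}$. This shows that $h_v,z_v$ exist. It also shows that (2) defines a locally constant, compactly supported function on the cone. Such a function extends to a Schwartz function $\Phi$ on $B$.

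**Step 2: a Godement–Jacquet integral.** We have $r(w)\varphi(x,t)=\hat\Phi(tx)\lambda(t)1_{\mathfrak o^\times}(t)$. By the choice of $s$, the function $S_{r(w)\varphi}$ is supported in $\varpi^{-s}\mathfrak o$. The matrix defining $W$ is $\operatorname{diag}(1,\varpi^s)w$, and its square is central. Invariance of the pairing gives
$$\begin{aligned}\langle S_\varphi,W\rangle&=\int_{F^\times}S_{r(w)\varphi}(\varpi^{-s}a)\lambda(-a)|a|^{1/2}d^\times a\\&=\lambda(-\varpi^s)q^{-s/2}\,\mathcal Z,\end{aligned}\tag{7}$$
where
$$\mathcal Z=\int_{B^\times}\hat\Phi(b)\lambda(\nu b)|\nu b|^{3/2}\sigma(b)\,db.$$
For the second equality, substitute $a=\varpi^st\nu(b)$ with $t\in\mathfrak o^\times$, and then replace $tb$ by $b$. Absolute convergence is checked in Step 4.

**Step 3: a model of $\sigma$.** Let $\mathcal I$ be the space of locally constant functions on $V\smallsetminus0$ with $\phi(ce)=\lambda(c)^2|c|^{-1}\phi(e)$. Let $B^\times$ act by
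$$(b\phi)(e)=\lambda(\nu b)^{-1}|\nu b|^{1/2}\phi(b^*e).$$
This is $\operatorname{Ind}(\lambda^{-1}\otimes\lambda)$. It equals $\sigma$ in the principal series case. In the Steinberg case, $\sigma$ is its quotient by the constants.

Since $\pi$ is unitary and generic, $|\lambda|=|\cdot|^{\tau}$ with $-\frac12<\tau\le\frac12$. In particular, functions in $\mathcal I$ are locally integrable on $V$.

For $G\in C_c^\infty(V\smallsetminus0)$ put
$$\hat G(y)=\int_VG(e)\psi([y,e])\,de,\qquad G^\sharp(e)=\int_{F^\times}G(ce)\lambda(c)^{-2}|c|\,d^\times c,$$
with $de$ self-dual. Since $F^\times$ acts freely and properly on $V\smallsetminus0$, the map $G\mapsto G^\sharp$ identifies $\mathcal I$ with the corresponding twisted coinvariants. Replacing $G$ by $G(c\,\cdot)$ multiplies both $G^\sharp$ and $\int\hat G\phi$ by $\lambda(c)^2|c|^{-1}$. Therefore
$$\mathcal B(G^\sharp,\phi)=\int_V\hat G(y)\phi(y)\,dy\tag{8}$$
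is a well-defined bilinear form on $\mathcal I$.

It is invariant, because the Fourier transform of $G(b^*\cdot)$ is $|\nu b|^{-1}\hat G(b^{-1}\cdot)$. It is nonzero, because a distribution whose Fourier transform is supported at $0$ is constant.

In the Steinberg case it kills constants in the second variable, since $G(0)=0$. It then kills constants in the first variable too, since a character has no invariant pairing with a Steinberg representation. So in all cases we may take (8) as our form on $\sigma$.

**Step 4: $\mathcal Z$ sees only the cone.** For $\phi\in\mathcal I$ and $e\ne0$,
$$(\mathcal Z\phi)(e)=\zeta(1)\zeta(2)\int_B\hat\Phi(x)\phi(x^*e)\,dx.$$
This converges absolutely because $\phi$ is locally integrable.

Put $\Phi_e(e')=\Phi(e\otimes e')$. By (5) and Fourier inversion, the push-forward of $\hat\Phi(x)dx$ under $x\mapsto x^*e$ is $\widehat{\Phi_e}(y)dy$. Hence
$$(\mathcal Z\phi)(e)=\zeta(1)\zeta(2)\,\mathcal B(\Phi_e^\sharp,\phi).$$

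Put $\omega_M=\chi_M\cdot\lambda\circ\nu$, and define $G_M(hv_M)=\omega_M(h)1_{\mathfrak o_M^\times}(h)$. Then $\phi_M=G_M^\sharp$ is given by
$$\phi_M(hv_M)=\omega_M(h)|\nu h|^{-1/2}1_{F^\times\mathfrak o_M^\times}(h).$$
If $e=chv_K$ with $c\in F^\times$ and $h\in\mathfrak o_K^\times$, then (2) and (5) give $\Phi_e=\omega_K(h)G_E(c\,\cdot)$. For all other $e$ we have $\Phi_e=0$. Thus $\Phi_e^\sharp=\phi_K(e)\phi_E$. With (7), we conclude that
$$A=\alpha\,\phi_K\otimes\phi_E,\qquad\alpha=\frac{\zeta(2)^2}{L(1,\mathrm{Ad})}\lambda(-\varpi^s)q^{-s/2}.\tag{9}$$

**Step 5: the toric integrals.** Define $\kappa_M,\vartheta_M\in M^\times$ by
$$\mathbf k^*v_M=\kappa_Mv_M,\qquad[hv_M,h'v_M]=\operatorname{tr}_{M/F}(\vartheta_M\bar hh').$$
Then $\nu(\kappa_M)=-\nu(\mathbf k)$, and $\vartheta_M$ has trace zero.

Modulo the centre, $t^{-1}\mathbf k=\mathbf kt$. So $\beta_M(\phi_M)=\int\mathcal B(\phi_M,\mathbf kt\phi_M)\chi_M(t)\,dt$. The formula for $\phi_M$ shows that
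$$\int_{T_M}(t\phi_M)(hv_M)\chi_M(t)\,dt=\omega_M(h)|\nu h|^{-1/2}.$$
Applying $\mathbf k$ turns this function into $\lambda(-1)\chi_M(\kappa_M)\omega_M(\bar h)|\nu h|^{-1/2}$. It is locally integrable because $\tau>-\frac12$, so Fubini's theorem applies in (8).

Let $g=\omega_M1_{\mathfrak o_M^\times}$, and let $\hat g$ be its Fourier transform for $\psi'=\psi(\operatorname{tr}(\vartheta_M\,\cdot))$. Then $\hat G_M(hv_M)=\hat g(\bar h)$. Tate's local functional equation gives
$$\begin{aligned}\beta_M(\phi_M)&=\lambda(-1)\chi_M(\kappa_M)\int_M\hat g(h)\omega_M(h)|\nu h|^{-1/2}dh\\&=\lambda(-1)\chi_M(\kappa_M)\,\gamma(\tfrac12,\omega_M^{-1},\psi')\operatorname{vol}(\mathfrak o_M^\times,dh).\end{aligned}$$
Here $dh$ is self-dual for $\psi'$. Since $\omega_M(-1)=1$, we have
$$\gamma(\tfrac12,\omega_M^{-1},\psi')=\frac{\omega_M(\vartheta_M)^{-1}}{\gamma(\frac12,\omega_M,\psi\circ\operatorname{tr})},\qquad\operatorname{vol}(\mathfrak o_M^\times,dh)=\frac{|\nu(\vartheta_M)d_M|^{1/2}}{\zeta(1)L(1,\eta_M)}.$$
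Therefore
$$\beta_M^\natural(\phi_M)=\frac{L(1,\mathrm{Ad})}{\zeta(1)\zeta(2)}\,\lambda(-1)\,\frac{\chi_M(\kappa_M)}{\omega_M(\vartheta_M)}\,|\nu(\vartheta_M)d_M|^{1/2}\,\mathcal E_M.\tag{10}$$

It remains to remove the auxiliary choices.

- We have $[v_K,\mathbf jv_K]=2\vartheta_K\mathbf j$ and $[v_E,\mathbf iv_E]=2\vartheta_E\mathbf i$. So (6) gives $\nu(\vartheta_K)\nu(\vartheta_E)=\Delta_0$.
- Since $\vartheta_M$ has trace zero, $\chi_K(\vartheta_K)\chi_E(\vartheta_E)=\chi(\mathbf j)\mu(\mathbf i)\in\{\pm1\}$.
- By (5), $x_0^\dagger=\nu(\mathbf k)^{-1}\kappa_Kx_0\bar\kappa_E$. So $\chi_K(\kappa_K)\chi_E(\kappa_E)=\chi(h_v)\mu(z_v)$.

Now (9), (10) and $\zeta(2)/\zeta(1)=(1+q^{-1})^{-1}$ give $I_v=c_v$. This proves (4) and completes the proof of Theorem 1. ∎

**Remark.** Suppose $(\pi,K,\chi)$ satisfies its part of (H). Then for every choice of $\mathbf i$ there is a finite order $\mu$ satisfying (H) with $L(\frac12,\pi_E\times\mu)\ne0$.

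To see this, take a nonzero $E_\infty^\times$-invariant vector in $\sigma$. By weak approximation, some finite-adelic translate of it is nonzero at $1$. Its restriction to the compact group $[T_E]$ has a nonzero Fourier coefficient, and (F3) applies.

## 5. Differential operators and the depletion operator

This section shows that the data of Theorem 1 extend the constructions of [IP].

At a real place, consider the function with values in binary forms
$$\vec\varphi=\Upsilon(t)\,t^l(\bar x\cdot X)^{2l}e^{-2\pi t(|x_1|^2+|x_2|^2)},\qquad\bar x\cdot X=\bar x_1X_1+\bar x_2X_2.$$
Its polynomial part is pluriharmonic, so its theta lift is holomorphic of weight $\operatorname{Sym}^{2l}\otimes\det$. With the basis of $\mathfrak p^+$ from [IP, §3.2], put
$$\mathcal D=-\tfrac1{4\pi}\big(\mathtt X_{2,0}X_1^2+\mathtt X_{1,1}X_1X_2+\mathtt X_{0,2}X_2^2\big).$$
For $l\ge1$, define an operator on forms $U$ of degree $2l$ by
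$$\partial U=\frac1{2l}\Big(\frac{\partial\mathcal D}{\partial X_2}\frac{\partial U}{\partial X_1}-\frac{\partial\mathcal D}{\partial X_1}\frac{\partial U}{\partial X_2}\Big).$$
For $l=1$ this is the operator $-\frac1{4\pi}\mathtt D$ of [IP], which corresponds to their $\partial_\infty$.

Put $Y_{1,2}=(X_1\pm\sqrt{-1}X_2)/\sqrt2$ and $e=\max(l,|m|)$. Write $\boldsymbol m(a)=\operatorname{diag}(a,{}^ta^{-1})$, so that $\Omega(\boldsymbol m(a))\varphi(x,t)=\eta_K(\det a)|\det a|\varphi(xa,t)$. Let $g_0=\boldsymbol m(\operatorname{diag}(1,|u|^{1/2}))$.

**Proposition 3.** *For $l\geq1$, the coefficient of $Y_1^{e+m}Y_2^{e-m}$ in $\Omega(g_0)\mathcal D^{e-l}\partial^n\vec\varphi$ is a function of type (∞) multiplied by*
$$|u|^{1/2}(-\sqrt{-1})^n\binom{2e}{e+m}.$$

*Proof.* By the formulas in the proof of [IP, Lemma 17.7], $\mathcal D$ preserves polynomials in $\sqrt t\,x$ times the Gaussian. On top-degree terms it is multiplication by $t(x\cdot X)(\bar x\cdot X)$. Hence the top-degree term of $\mathcal D^{e-l}\partial^n\vec\varphi$ is
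$$t^{e+n}(\bar x\cdot X)^{e+l}(x\cdot X)^{e-l}(\bar x_1x_2-x_1\bar x_2)^n.$$
The element $g_0$ multiplies by $|u|^{1/2}$ and replaces $x_2$ by $|u|^{1/2}x_2$. The three bracketed factors become
$$\bar y_1Y_1+\bar y_2Y_2,\qquad y_2Y_1+y_1Y_2,\qquad-\sqrt{-1}\,(|y_1|^2-|y_2|^2).$$
Extracting the coefficient gives the stated multiple of $P$. ∎

For $l=0$, the same proof works with $\partial^2$ replaced by the discriminant of the binary form $\mathcal D$. When $n$ is odd, one starts from the pluriharmonic polynomial $t(\bar x_1x_2-x_1\bar x_2)$.

Next let $v$ be a finite place at which $2,u,J,D$ are units. Define
$$\tau_v=1-\eta_K(\varpi)q^{-1}\sum_a\boldsymbol m(a^{-1})+q^{-1}\boldsymbol m(\varpi^{-1}),$$
where $a$ runs over the integral matrices with $\operatorname{ord}\det a=1$, modulo $\mathrm{GL}_2(\mathfrak o)$ on the left. For split $K_v$ this is the depletion operator of [IP].

**Proposition 4.** *The function $\tau_v1_{\mathfrak o_K^2\times\mathfrak o^\times}$ is the characteristic function of*
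$$\{x\in\mathfrak o_K^2:\det Q(x)\in\mathfrak o^\times\}\times\mathfrak o^\times.$$
*Thus, in every weight, $\tau_v$ deletes exactly the Fourier coefficients of the theta lift whose index $T$ has non-unit determinant at $v$. If $\chi_v,\mu_v,\lambda$ are unramified, this function has type (P) with $s=2$, and*
$$c_v=\lambda(\varpi)^4q^{-2}(1+q^{-1})^{-2}\prod_ML_v(\tfrac12,\chi_M\cdot\lambda^{-1}\circ\nu)^{-2}.$$

*Proof.* View $x\in\mathfrak o_K^2$ as a $2\times2$ matrix over $\mathfrak o$. The middle term of $\tau_v$ counts the sublattices of index $q$ in $\mathfrak o^2$ that contain its rows. According as $x$ has rank $2$, $1$ or $0$ modulo $\varpi$, the total is $1$, $1-1$ or $1-(q+1)+q$. This proves the first assertion. The second follows because the pair $(x,t)$ contributes to the index $T=tQ(x)$.

Write the maximal order $\mathfrak o_K+\mathfrak o_K\mathbf i$ as $\operatorname{End}(V_0)$, with $V_0$ self-dual. By (6), the null vectors in the support are the $e\otimes e'$ with $\mathfrak o_Ke=\mathfrak o_Ee'=V_0$. They form one $\dagger$-stable orbit of $\mathfrak o_K^\times\times\mathfrak o_E^\times$. So (2) holds, and $\Delta_0,h_v,z_v$ may be taken to be units. The function is invariant under translation by $\varpi\operatorname{End}(V_0)$, so $s=2$ is allowed. The formula for $c_v$ is then the unramified case of its definition. ∎

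## 6. Comparison with Ichino–Prasanna

Take $F=\mathbb Q$, $l=1$, $m=0$ and $k=2n+4$, under the assumptions of [IP, §§9.1, 11.1]. Their finite Schwartz functions are all of type (L). Their sets $\Sigma^+$ and $\Sigma^-$ consist of places of types (L2) and (L3).

By Proposition 3 and [IP, Lemma 12.1], their classical period is
$$P^{\rm IP}=\frac{2(-\sqrt{-1})^nD_E^{-n/2}}{\operatorname{vol}[T_E]}\,\mathcal P(\varphi,f),\qquad\operatorname{vol}[T_E]=2\rho_ED_E^{1/2},$$
where $\rho_E=L(1,\eta_E)$. The calculation in [IP, §14] gives $\prod_{v<\infty}\chi_v(h_v)\mu_v(z_v)=-C_{\chi,\mu}$, in the notation used there. Theorem 1 says that $(P^{\rm IP})^2$ is the product of the two completed central values times
$$(-1)^{n+1}2^{-2n-10}\,\frac{\pi^4}{\zeta(2)^2}\,\frac{D_K^{1/2}\,C_{\chi,\mu}}{D_E^{\,n+1/2}\rho_E^2}\prod_{q\in\Sigma^+}\frac1{(q+1)^2}\prod_{q\in\Sigma^-}\frac2{(q+1)^2}.$$
This is $2C$, where $C$ is the constant of [IP, Theorem 11.1].

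Their stabilized form has component $\pm p^{-k/2}W_p$ at $p$, with $s=2$ and $\lambda(p)=\alpha p^{-(k-1)/2}$, where $\alpha$ is their Hecke root [IP, Lemma 12.3]. Proposition 4 therefore recovers [IP, Theorem 11.2], again with $2C$ in place of $C$.

The discrepancy appears to arise in the proof of [IP, Proposition 16.1]. There the Siegel–Weil formula is used with the factor $\frac12$ appropriate to a measure of volume one on $[\mathrm U(2)]$, while the measure in use has volume two; compare [KR]. It does not affect [IP, Theorem 1.2], which is stated up to nonzero factors.

**An independent check of our constant.** Take $J=-1$, $u=-11$ and $\chi=\mu=1$. Let $\mathbf f$ be the newform of weight $2$ and level $11$, and put $\|\mathbf f\|^2=\int_{X_0(11)}|\mathbf f|^2dx\,dy$. Use the maximal order $\mathcal L=\mathbb Z[\mathbf j]+\mathbb Z[\mathbf j]\frac{1+\mathbf i}2$.

Both fields have class number one, so the restricted theta lift is
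$$\tfrac14\sum_{x\in\mathcal L}q^{\nu(x)}=\tfrac14(1+4q+\cdots)=\tfrac14\mathrm{Eis}+\tfrac25\mathbf f,\qquad\mathrm{Eis}=1+\tfrac{12}5q+\cdots.$$
Since $\operatorname{vol}[T_E]=2\pi$ and $X_0(11)$ has area $4\pi$, we find directly that $\mathcal P=\|\mathbf f\|^2/5$.

On the other hand, Theorem 1 with $c_\infty=4^{-3}$ and $c_{11}=2/144$ gives
$$\mathcal P^2=\frac{\sqrt{11}}{64\pi^4}\,L(\mathbf f/K,1)\,L(\mathbf f/E,1).$$
Gross's formula, in the form [CST, Theorem 1.2], gives
$$L(\mathbf f/K,1)=\tfrac1{10}\cdot8\pi^2\|\mathbf f\|^2,\qquad L(\mathbf f/E,1)=\tfrac2{5\sqrt{11}}\cdot8\pi^2\|\mathbf f\|^2.$$
Hence $\mathcal P^2=\|\mathbf f\|^4/25$, in agreement with the direct calculation.
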